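\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\slcsG}{\texttt{SLCS}$_\gamma$}
\newcommand{\slcsE}{\texttt{SLCS}$_\eta$}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\map}{\mathbb{F}}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Up}{\mathrm{up}}
\newcommand{\Down}{\mathrm{down}}
\newcommand{\Rf}{\mathrm{ref}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\da}{{\downarrow}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

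\title[Simplicial Bisimilarity and Near-Linear Minimisation]{Simplicial Bisimilarity and Near-Linear Minimisation for Polyhedral Model Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polyhedral model checking evaluates formulas of the spatial logic \slcsG{} on the cells of a mesh. Bezhanishvili et al.\ have shown how to minimise such models for the weaker logic \slcsE, which cannot express topological closure. In this work we minimise for the full logic. For a cell poset with $n$ cells and $m$ comparable pairs, we compute simplicial bisimilarity and the minimal model in time $O(m\log n)$ plus the cost of one instance of decremental graph connectivity. This gives expected time $O(m\log n\,(\log\log n)^2)$ for every model, time $O(n\log n)$ for planar meshes, and expected time $O(n\log n)$ for well-shaped volume meshes. We prove a matching $\Omega(n\log n)$ lower bound for partition refinement. The minimal model is always a poset model.

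We also determine how the two logics are related. \slcsG{} is \slcsE{} extended with the closure modality, and the nesting depth of that modality yields a hierarchy that collapses in dimension one and is strict in the plane.
\end{abstract}

\maketitle

\section{Introduction and Related Work}\label{sec:intro}

Spatial model checking determines which points of a model of space satisfy a given formula. The technique was developed for graphs and digital images, using the Spatial Logic for Closure Spaces~\cite{Ci+16}, and was carried over to continuous space in~\cite{Be+22}. There, a model is a polyhedron, such as a surface or volume mesh, whose cells are labelled with proposition letters. The logic, \slcsG, has a single modality: $\gamma(\Phi,\Psi)$ holds at a point if some path leaves that point, travels through $\Phi$ and arrives in $\Psi$. Formulas can be evaluated on the finite poset of cells. Since a mesh may have millions of cells, one would like to merge the cells that no formula tells apart before model checking starts.

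The equivalence to be computed is well understood. It is \emph{simplicial bisimilarity} on the polyhedron~\cite{Be+22} and \emph{$\pm$-bisimilarity} on the poset of cells~\cite{Ci+23}. Efficient minimisation procedures, however, have so far been given for coarser equivalences. Bezhanishvili et al.~\cite{Be+26} introduce a fragment \slcsE{} of \slcsG{} and prove that its logical equivalence is branching bisimilarity on a suitable labelled transition system. The quotient can then be found by the $O(m\log n)$ algorithm of~\cite{JGKW20}. It preserves \slcsE{} only, and it need not be a poset. The recent procedure of~\cite{Ci+26} for images also goes through branching bisimilarity, and also concerns a logic of reachability without proximity. We know of no earlier subquadratic procedure for \slcsG.

What is lost in \slcsE{} is the closure modality $\Diamond$, which says that a point touches a region. The next example shows how much can depend on it.

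\begin{exa}\label{ex:strip}
Let $v_i=(i,\,i \bmod 2)$, and let $\calP_N$ be the strip formed by the triangles $\Delta_i=v_iv_{i+1}v_{i+2}$ for $0\le i<N$ (Figure~\ref{fig:strip}). The interior of $\Delta_0$ is red, the interiors of the other triangles are white, and all edges and vertices are grey. The model has $4N+3$ cells. As we show in Section~\ref{sec:logics}, \slcsE{} distinguishes nothing but the three colours. In particular it cannot select the white triangles that touch the red one. \slcsG{} can select them, then the triangles that touch those, and so on to the end of the strip.
\end{exa}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[red!45] (0,0)--(1,1)--(2,0)--cycle;
\draw[gray,very thick] (0,0)--(8,0) (1,1)--(9,1)
 (0,0)--(1,1)--(2,0)--(3,1)--(4,0)--(5,1)--(6,0)--(7,1)--(8,0)--(9,1);
\foreach \i in {0,2,4,6} \node at (\i+1,0.35) {$\Delta_{\i}$};
\foreach \i in {1,3,5,7} \node at (\i+1,0.65) {$\Delta_{\i}$};
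\end{tikzpicture}
\caption{The polyhedral model $\calP_8$.}\label{fig:strip}
\end{figure}

The example also shows why the encoding of~\cite{Be+26} does not extend as it stands. That encoding joins adjacent cells of the same colour by silent transitions in both directions, so a connected region of one colour is never divided. For the full logic such a region may have to be divided many times, and each division changes what can be reached inside it.

In this paper we minimise for the full logic. With $n$ the number of cells and $m$ the number of comparable pairs of cells, our contributions are the following:
\begin{itemize}
\item a procedure that computes simplicial bisimilarity and the minimal model in time $O(m\log n)$ plus the cost of one instance of decremental connectivity (Theorem~\ref{thm:main}). For every model the total is $O(m\log n\,(\log\log n)^2)$ in expectation, or $O(m\log^2 n/\log\log n)$ deterministically. The minimal model is a poset model and preserves all of \slcsG;
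\item the bound $O(n\log n)$ for one-dimensional and planar meshes and, in expectation, for well-shaped volume meshes of any fixed dimension (Theorem~\ref{thm:meshes}). On these meshes the full logic is minimised within the bound previously available for the weak one;
\item a lower bound of $\Omega(n\log n)$ for partition refinement algorithms, which holds already for closed polygons (Theorem~\ref{thm:lower});
\item a description of the relationship between \slcsE, \slcsG{} and $\Diamond$, a question left open in~\cite{Be+26}. The nesting of $\Diamond$ over \slcsE{} gives a strict hierarchy on planar models (Theorem~\ref{thm:hierarchy}), and one level suffices in dimension one (Proposition~\ref{prop:dimone}).
\end{itemize}
For arbitrary complexes we do not reach $O(m\log n)$. The extra factor $(\log\log n)^2$ comes entirely from the data structure for connectivity.

Several of our tools are classical. Renaming only the smaller parts of a block, and keeping counters, go back to~\cite{Hop71,CC82,PT87}. Searching the two sides of a deleted edge in parallel is due to~\cite{ES81}. Partition refinement was combined with dynamic connectivity, for a different problem, in~\cite{GHPR03}. Our use of separators follows~\cite{Fre87,LS15}, and the lower bound adapts the Fibonacci examples of~\cite{CRS08,GMV23}. The quotient maps of Section~\ref{sec:stable} are closely related to the up-down morphisms of~\cite{Be+24}.

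The paper is organised as follows. Section~\ref{sec:background} fixes notation and states the results that we use. Section~\ref{sec:logics} compares the two logics. Section~\ref{sec:stable} characterises simplicial bisimilarity by local conditions on a partition, and Section~\ref{sec:building} turns these into the minimisation procedure. Section~\ref{sec:optimal} contains the matching upper and lower bounds for meshes, and Section~\ref{sec:conclusions} concludes. The proofs of some auxiliary results are in Appendix~\ref{apx}.

\section{Background and Notation}\label{sec:background}

In this section we recall the models, the logics and the data structures that are needed later. Logarithms are to base two, and $X\sd Y$ is the symmetric difference of $X$ and $Y$. The members of a partition are called \emph{blocks}. A partition $\Pi'$ \emph{refines} $\Pi$ if each block of $\Pi'$ lies in a block of $\Pi$.

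\subsection{Polyhedral Models and Cell Poset Models}

Let $K$ be a finite simplicial complex in $\mathbb{R}^d$ and $|K|$ the union of its simplexes. The relative interiors of the simplexes are the \emph{cells} of $K$; they partition $|K|$. A \emph{polyhedral model} $\calP=(|K|,\calV)$ assigns a union of cells $\calV(p)$ to each proposition letter $p$. A \emph{finite poset model} $\calF=(W,\peq,\calV)$ is a finite poset with a subset $\calV(p)\subseteq W$ for each $p$. The \emph{cell poset model} $\map(\calP)$ has the cells as its elements, with $w\peq u$ when $w$ lies in the closure of $u$, and inherits its valuation from $\calP$. The cell that contains a point $x$ is written $\map(x)$.

For a finite poset model we put $n=|W|$ and $m=|\{(d,u) : d\peq u\}|$, so that $n\le m\le n^2$. The \emph{height} is the largest $h$ for which there is a chain $w_0\prec\dots\prec w_h$. The height of a cell poset is the dimension of the complex, and then $m<2^{h+1}n$. Thus $m=O(n)$ in fixed dimension.

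We write $\ua w=\{u : w\peq u\}$ and $\da X=\{d : d\peq u \text{ for some } u\in X\}$. The \emph{comparability graph} $G$ has vertex set $W$ and an edge $\{d,u\}$ whenever $d\prec u$. The \emph{components} of a set $X\subseteq W$ are the connected components of the subgraph of $G$ induced by $X$. Finally, $\Pi_\calV$ is the partition of $W$ according to the letters satisfied. Our algorithms receive $\Pi_\calV$ and the list of the $m$ comparable pairs, and run on a RAM with words of $\Theta(\log n)$ bits.

\subsection{The Logics and Related Bisimilarities}

Formulas of \slcsG{} are built from letters by $\neg$, $\land$ and $\gamma$. In a polyhedral model, $x\models\gamma(\Phi,\Psi)$ if there is a continuous $\pi:[0,1]\to|K|$ such that $\pi(0)=x$, $\pi(1)\models\Psi$ and $\pi(r)\models\Phi$ for $0<r<1$. In a finite poset model, a \emph{$\pm$-path} is a sequence $(w_0,\dots,w_\ell)$ with $\ell\ge2$ in which consecutive elements are comparable or equal, $w_0\peq w_1$ and $w_\ell\peq w_{\ell-1}$. There, $w\models\gamma(\Phi,\Psi)$ if some $\pm$-path has $w_0=w$, $w_\ell\models\Psi$ and $w_i\models\Phi$ for $0<i<\ell$. In both kinds of model we use the abbreviations
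\[
\eta(\Phi,\Psi)=\Phi\land\gamma(\Phi,\Psi),\qquad \Diamond\Phi=\gamma(\Phi,\mathtt{true}).
\]
The modality $\Diamond$ is topological closure; in a poset, $w\models\Diamond\Phi$ if and only if some element of $\ua w$ satisfies $\Phi$. The logic \slcsE{} is built from letters by $\neg$, $\land$ and $\eta$. We write $\sem{\Phi}$ for the set of points satisfying $\Phi$, and call such sets \emph{definable}. Two points are related by $\equiv_\gamma$, respectively $\equiv_\eta$, if they satisfy the same formulas of \slcsG, respectively \slcsE.

\begin{thm}[\cite{Be+22,Ci+23}]\label{thm:transfer}
Let $\calP$ be a polyhedral model. For every point $x$ and every \slcsG{} formula $\Phi$, we have $\calP,x\models\Phi$ if and only if $\map(\calP),\map(x)\models\Phi$. The relation $\equiv_\gamma$ coincides with simplicial bisimilarity on $\calP$ and with $\pm$-bisimilarity on $\map(\calP)$.
\end{thm}

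It is therefore enough to compute $\equiv_\gamma$ on finite poset models, and we shall not need the definitions of the two bisimilarities.

\subsection{Dynamic Connectivity}

\begin{thm}\label{thm:dyn}
A graph on $n$ vertices can be maintained under insertions and deletions of edges, with connectivity queries answered in time $O(\log n)$, at an amortised cost per update of
\begin{enumerate}
\item $O(\log^2 n)$, deterministically~\cite{HLT01};
\item $O(\log^2 n/\log\log n)$, deterministically~\cite{Wul13};
\item $O(\log n\,(\log\log n)^2)$ in expectation, with answers that are always correct~\cite{HHKPT23}.
\end{enumerate}
\end{thm}

For a graph $J$ we let $T(J)$ denote the time that a chosen data structure needs to preprocess $J$ and then handle any sequence of edge deletions, reporting after each one whether the ends of the deleted edge are still connected. This is the \emph{decremental connectivity} problem.

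\section{Weak and Full \texttt{SLCS} on Polyhedral Models}\label{sec:logics}

In this section we show that $\Diamond$ is all that \slcsE{} lacks, but that no bounded nesting of $\Diamond$ recovers \slcsG. We start by describing $\eta$ in terms of components.

\begin{lem}\label{lem:eta}
In a finite poset model, $w\models\eta(\Phi,\Psi)$ if and only if $w\models\Phi$ and $\da C$ meets $\sem\Psi$, where $C$ is the component of $\sem\Phi$ containing $w$.
\end{lem}

\begin{proof}
If $(w_0,\dots,w_\ell)$ witnesses the formula, then $w_0,\dots,w_{\ell-1}$ lie in $C$ and $w_\ell\in\da C\cap\sem\Psi$. Conversely, let $w=u_0,\dots,u_k$ be a path in $C$ and let $d\peq u_k$ satisfy $\Psi$. Then $(w,u_0,\dots,u_k,d)$ is a witnessing $\pm$-path.
\end{proof}

The following identity is implicit in the axiomatisation of~\cite{Be+24}.

\begin{prop}\label{prop:identity}
The formulas $\gamma(\Phi,\Psi)$ and $\Diamond\eta(\Phi,\Psi)$ are equivalent on finite poset models and on polyhedral models.
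\end{prop}

\begin{proof}
If $(w_0,\dots,w_\ell)$ witnesses $\gamma(\Phi,\Psi)$, then $w_0\peq w_1$, and $w_1\models\eta(\Phi,\Psi)$ by Lemma~\ref{lem:eta}. If $w\peq u$ and a $\pm$-path from $u$ witnesses $\eta(\Phi,\Psi)$, then putting $w$ in front of it gives a witness for $\gamma(\Phi,\Psi)$. The polyhedral case follows from Theorem~\ref{thm:transfer}.
\end{proof}

From now on we regard \slcsG{} formulas as built from letters by $\neg$, $\land$, $\eta$ and $\Diamond$.

\begin{defi}[$\Diamond$-depth]
The \emph{$\Diamond$-depth} of a formula is the largest number of nested occurrences of $\Diamond$ in it; occurrences of $\eta$ are not counted. We write $w\equiv_k w'$ if $w$ and $w'$ satisfy the same formulas of $\Diamond$-depth at most $k$. In particular, $\equiv_0$ is $\equiv_\eta$.
\end{defi}

\begin{thm}\label{thm:hierarchy}
Let $k\ge0$ and $N\ge 2k+4$. On the planar model $\calP_N$ of Example~\ref{ex:strip}, the relation $\equiv_{k+1}$ is strictly finer than $\equiv_k$.
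\end{thm}

\begin{proof}
We work in the cell poset and write $\Delta_i$ also for the open triangle. The \emph{index} of a cell is the least $i$ such that $v_i$ is one of its vertices. Let $T_j$ be the set of triangles, and $E_j$ the set of grey cells, of index at least $j$. The set $E_j$ is connected, and the proper faces of a triangle in $T_j$ lie in $E_j$.

We claim that, for $t\le k$ and $j=2t+1$, every formula of $\Diamond$-depth at most $t$ is constant on $T_j$ and constant on $E_j$. We use induction on the formula. Letters and Boolean connectives are immediate.

\smallskip\noindent\textbf{Case} $\eta(\Phi,\Psi)$. We apply Lemma~\ref{lem:eta}. Either $\Phi$ fails on $E_j$, or $E_j$ lies in one component of $\sem\Phi$; either way the formula is constant on $E_j$. If $\Phi$ fails on $T_j$, so does the formula. If $\Phi$ holds on both $T_j$ and $E_j$, their union lies in one component of $\sem\Phi$. If $\Phi$ holds on $T_j$ and fails on $E_j$, each triangle of $T_j$ is a component by itself, and it satisfies the formula exactly when $\Psi$ holds on $T_j$ or on $E_j$. So the formula is constant on $T_j$ as well.

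\smallskip\noindent\textbf{Case} $\Diamond\Phi$. Here $t\ge1$, and $\Phi$ is constant on $T_{j-2}$ and on $E_{j-2}$. At a triangle, $\Diamond\Phi$ agrees with $\Phi$. For $w\in E_j$, the set $\ua w$ lies in $T_{j-2}\cup E_{j-2}$ and meets both parts. Hence $w\models\Diamond\Phi$ exactly when $\Phi$ holds on one of these parts.

\smallskip
By the claim, $\Delta_{2k+2}\equiv_k\Delta_{2k+3}$. Now put $\rho_0=\mathbf{red}$ and $\rho_{t+1}=\eta(\neg\mathbf{grey},\Diamond\rho_t)$. The components of $\sem{\neg\mathbf{grey}}$ are single triangles, so $\rho_{t+1}$ holds exactly at the triangles that share a vertex with one satisfying $\rho_t$. Thus $\sem{\rho_t}=\{\Delta_i : i\le 2t\}$. The formula $\rho_{k+1}$ has $\Diamond$-depth $k+1$ and separates $\Delta_{2k+2}$ from $\Delta_{2k+3}$.
\end{proof}

For $t=0$ the argument given for $E_j$ applies to the set of all grey cells. So $\equiv_\eta$ has three classes on $\calP_N$, whereas $\equiv_\gamma$ has at least $N/2$.

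\begin{rem}\label{rem:iterate}
One could try to reach $\equiv_\gamma$ from $\equiv_\eta$ by repeating two operations: split each class according to the classes that lie above its elements, then treat the new classes as letters and run the procedure of~\cite{Be+26}. After $k$ repetitions every class is defined by a formula of $\Diamond$-depth at most $k$. By Theorem~\ref{thm:hierarchy}, this method needs $n/8-O(1)$ repetitions on the strip, and hence quadratic time.
\end{rem}

\section{Simplicial Bisimilarity as a Stable Partition}\label{sec:stable}

In this section we characterise $\equiv_\gamma$ by two local conditions. The first looks upwards from a single element. The second looks downwards from a whole component of a block.

\begin{defi}[Stable partition]\label{def:stable}
Let $\calF$ be a finite poset model and $\Pi$ a partition of $W$. For $w\in W$, let $[w]$ be its block and $C_\Pi(w)$ the component of $[w]$ containing $w$. Put
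\[
\Up_\Pi(w)=\{B\in\Pi : B\cap\ua w\ne\emptyset\},\qquad
\Down_\Pi(w)=\{B\in\Pi : B\cap\da C_\Pi(w)\ne\emptyset\}.
\]
The partition $\Rf(\Pi)$ puts two elements together when they have the same block, the same set $\Up_\Pi$ and the same set $\Down_\Pi$. We call $\Pi$ \emph{stable} if it refines $\Pi_\calV$ and $\Rf(\Pi)=\Pi$.
\end{defi}

\begin{lem}\label{lem:definable}
If all blocks of $\Pi$ are definable, then so are all blocks of $\Rf(\Pi)$.
\end{lem}

\begin{proof}
Let $\chi_B$ define the block $B$. Then $B\in\Up_\Pi(w)$ if and only if $w\models\Diamond\chi_B$. By Lemma~\ref{lem:eta}, $B\in\Down_\Pi(w)$ if and only if $w\models\eta(\chi_{[w]},\chi_B)$. Each block of $\Rf(\Pi)$ is defined by a Boolean combination of these formulas and the $\chi_B$.
\end{proof}

For a stable $\Pi$, the \emph{quotient} $\calF/\Pi$ has the blocks as its elements. We put $A\peq B$ if $a\peq b$ for some $a\in A$ and $b\in B$, and a block satisfies the letters that its elements satisfy.

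\begin{lem}\label{lem:quotient}
If $\Pi$ is stable, then $\calF/\Pi$ is a poset model, and for all $w$ and $\Phi$ we have $\calF,w\models\Phi$ if and only if $\calF/\Pi,[w]\models\Phi$.
\end{lem}

\begin{proof}
For blocks $A,B$ and any $a\in A$, stability gives:
\begin{itemize}
\item[(U)] if $A\peq B$, then $\ua a$ meets $B$;
\item[(D)] if $B\peq A$, then $\da C_\Pi(a)$ meets $B$.
\end{itemize}
The relation on blocks is reflexive, and (U) makes it transitive. If $A\peq B\peq A$ with $A\ne B$, then (U) produces an infinite ascending chain in $W$. So the quotient is a poset.

The second assertion is proved by induction on the formula. Letters and Boolean connectives are immediate, and $\Diamond$ is handled by (U). If $w\models\eta(\Phi,\Psi)$, the blocks of the elements of a witnessing path form a witnessing path from $[w]$.

Conversely, let $[w]\models\eta(\Phi,\Psi)$. There are blocks $[w]=A_0,\dots,A_k$ satisfying $\Phi$, with consecutive ones comparable, and a block $B\peq A_k$ satisfying $\Psi$. By the induction hypothesis, $A_j\subseteq\sem\Phi$ for all $j$, and $B\subseteq\sem\Psi$. Let $C$ be the component of $\sem\Phi$ containing $w$. If $C$ contains some $a\in A_j$, it contains $C_\Pi(a)$, so for $j<k$ it meets $A_{j+1}$ by (U) or (D). Hence $C$ meets $A_k$, and $\da C$ meets $B$ by (D). Lemma~\ref{lem:eta} gives $w\models\eta(\Phi,\Psi)$.
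\end{proof}

\begin{thm}\label{thm:stable}
Let $\calF$ be a finite poset model.
\begin{enumerate}
\item The partition $W/{\equiv_\gamma}$ is the coarsest stable partition. It is reached by iterating $\Rf$ from any refinement of $\Pi_\calV$ whose blocks are definable.
\item The quotient $\calF_{\min}$ by this partition is a poset model, and each $w$ satisfies the same \slcsG{} formulas as its class.
\end{enumerate}
\end{thm}

\begin{proof}
The blocks of $\Pi_\calV$ are definable, so a starting partition exists. The iteration ends in a stable partition $\Pi$, whose blocks are definable by Lemma~\ref{lem:definable}. Hence $W/{\equiv_\gamma}$ refines $\Pi$. By Lemma~\ref{lem:quotient}, every stable partition refines $W/{\equiv_\gamma}$. This proves (1), and (2) is then Lemma~\ref{lem:quotient}.
\end{proof}

Call two models \emph{equivalent} if every point of either one satisfies the same \slcsG{} formulas as some point of the other. Distinct elements of $\calF_{\min}$ are separated by formulas, so no model equivalent to $\calF$ has fewer elements. The minimal model also settles a geometric question; the proof is in Appendix~\ref{apx:dim}.

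\begin{cor}\label{cor:dim}
The least dimension of a polyhedral model equivalent to $\calF$ is the height of $\calF_{\min}$.
\end{cor}

We close the section by locating the part of a model in which regions can be divided.

\begin{defi}[Frontier graph]
An element $w$ is \emph{interior} if $\ua w$ lies in a single block of $\Pi_\calV$, and is a \emph{frontier} element otherwise. The \emph{frontier graph} $G^\partial$ consists of the frontier elements and of those edges of $G$ that join two frontier elements in the same block of $\Pi_\calV$.
\end{defi}

The set of interior elements is defined by $\bigvee_{A\in\Pi_\calV}(\chi_A\land\neg\Diamond\neg\chi_A)$, where $\chi_A$ is a Boolean combination of letters defining $A$. It contains all maximal elements.

\begin{lem}\label{lem:interior}
If $w$ is interior and $w\peq u$, then $w\equiv_\gamma u$.
\end{lem}

\begin{proof}
We use induction on formulas, for all such pairs at once. Letters and Boolean connectives are immediate. If $\Phi$ is constant on $\ua w$, then $\Diamond\Phi$ has the same value at $w$ and $u$. So has $\eta(\Phi,\Psi)$, because either $\Phi$ fails at both elements or they lie in the same component of $\sem\Phi$.
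\end{proof}

The next proposition, proven in Appendix~\ref{apx:dimone}, shows that dimension two is the least possible in Theorem~\ref{thm:hierarchy}.

\begin{prop}\label{prop:dimone}
On finite poset models of height at most one, $\equiv_\gamma$ coincides with $\equiv_1$.
\end{prop}

\section{Building the Minimal Model Modulo Logical Equivalence}\label{sec:building}

In this section we compute $\calF_{\min}$. Let $\Pi_0$ be obtained by dividing each block of $\Pi_\calV$ into its interior and its frontier elements, and let $\Pi_{i+1}=\Rf(\Pi_i)$. By Theorem~\ref{thm:stable}, this sequence ends in $W/{\equiv_\gamma}$. Round $i$ of the procedure computes $\Pi_{i+1}$ from $\Pi_i$. There may be linearly many rounds, as the strip shows, so each round must take time proportional only to what has changed.

\subsection{Names, Components and Tables}

Each block has an integer \emph{name}, which is also stored with its elements. When a block is split, one largest part keeps the name, and the other parts receive fresh names. At the outset all elements are named $0$, and $\Pi_0$ is produced by splitting $W$ in this way. At most $n$ names are ever used. Each renaming at least halves the block of the element concerned, so every element is renamed at most $\log n$ times.

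Let $M_i$ be the set of elements whose name in $\Pi_i$ differs from their name in $\Pi_{i-1}$, or from $0$ if $i=0$. It is the union of the blocks with fresh names. We write $\Up_i(w)$ and $\Down_i(w)$ for the sets of \emph{names} of the blocks in $\Up_{\Pi_i}(w)$ and $\Down_{\Pi_i}(w)$, and we put $\Up_{-1}(w)=\Down_{-1}(w)=\{0\}$. The definition of $\Rf$ gives, for all $i\ge0$:
\begin{equation}\label{eq:inv}
\Up_{i-1}\text{ and }\Down_{i-1}\text{ are constant on each block of }\Pi_i.
\end{equation}

The procedure maintains the following data. All lists are doubly linked.
\begin{itemize}
\item A subgraph $H$ of $G$, made up of the edges that lie inside blocks. Each connected component of $H$ has a record with the list and the number of its elements, and each element $u$ points to the record $C(u)$ of its component.
\item For each block, the list and the number of its elements, and a list of its components.
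\item For each element $d$ a table $U(d)$, and for each component $C$ a table $D(C)$. A \emph{table} is a list of counters, each labelled by a different name. A pair $d\peq u$ is counted in $U(d)$ under the name of $u$, and in $D(C(u))$ under the name of $d$. The pair points to both counters. Each table stores its length and its number of non-zero counters.
\item A decremental connectivity structure for the part of $H$ on the frontier elements.
\end{itemize}
At the start of round $i$, the names and the element lists of the blocks describe $\Pi_i$. For $i\ge1$, the graph $H$, the component lists and the tables still describe $\Pi_{i-1}$. For $i=0$, the graph $H$ is built for $\Pi_0$, all components are listed under the name $0$, and each table has the single counter $0$. In both cases $U(w)$ lists $\Up_{i-1}(w)$ and $D(C(w))$ lists $\Down_{i-1}(w)$. Apart from the connectivity structure, the initialisation takes time $O(m)$.

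No edge of $H$ joins an interior element to a frontier element. By Lemma~\ref{lem:interior}, an edge between two interior elements is never deleted. The connectivity structure, which starts out as $G^\partial$, therefore covers every deletion.

Let $\deg(w)\ge1$ be the number of pairs $d\peq u$ in which $w$ occurs, and let $\deg(X)=\sum_{w\in X}\deg(w)$. Then $\deg(W)\le2m$.

\subsection{One Round of Refinement}

During a round, new counters are appended at the end of their table, and counters that drop to zero are left in place. Each table logs the counters that change. Each component has an \emph{origin}; a record that exists at the start of the round is its own origin. Round $i$ has four steps.

\medskip\noindent\textbf{Step 1 (cutting).} Inspect the edges of $H$ at the elements of $M_i$, and delete one by one those whose ends now have different names. Suppose that a deletion disconnects a component $C$. Search $H$ from both ends of the deleted edge in alternation, letting each search inspect one pair $d\peq u$ per turn, until one of them has exhausted its side $C'$. Then $\deg(C')\le\deg(C)/2$. Create a record for $C'$, with the same origin as $C$, and leave the record of $C$ to the other side. Move the pairs $d\peq u$ with $u\in C'$ to the new table $D(C')$, under the names they were counted under before.

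\medskip\noindent\textbf{Step 2 (renaming).} Take the fresh names $b$ of $\Pi_i$ one at a time. For each element $x$ named $b$, move every pair $d\peq x$ to the counter $b$ of $U(d)$, and every pair $x\peq u$ to the counter $b$ of $D(C(u))$. Create these counters where necessary. Then list under its present name each component that is new or contains an element of $M_i$. All data now describe $\Pi_i$.

\medskip\noindent\textbf{Step 3 (keys).} The \emph{key} of an element $w$ is $\Up_{i-1}(w)\sd\Up_i(w)$. For a component $C$ and any $w\in C$, let $S=\Down_{i-1}(w)$ and $S'=\Down_i(w)$. The key of $C$ is
\[
(0,S')\quad\text{if } 2|S'|<|S|,\qquad\qquad (1,S\sd S')\quad\text{otherwise}.
\]
The keys $\emptyset$ and $(1,\emptyset)$ are the \emph{default} keys. An element or an old record whose table has not changed has the default key. Compute the keys of the other elements and components only.

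\medskip\noindent\textbf{Step 4 (splitting).} Split each block according to the keys of its components. Split each resulting block according to the keys of its elements. Update names and element lists, and collect the renamed elements in $M_{i+1}$. Remove the zero counters and clear the logs. Stop if $M_{i+1}$ is empty.

\medskip
The two forms of key in Step~3 are needed for efficiency. A small component cut off from a large one may lose many names, too many to write down. The large one may keep many names, again too many to write down. The form is chosen by a rule that depends only on $S$ and $S'$, so that keys can still be compared.

\subsection{Correctness and Running Time}

\begin{lem}\label{lem:correct}
Round $i$ produces $\Pi_{i+1}$.
\end{lem}

\begin{proof}
If the ends of an edge of $H$ lie in different blocks of $\Pi_i$, then one of them is in $M_i$. So after Step~1 the components of $H$ are those of the blocks of $\Pi_i$. After Step~2 the non-zero counters list $\Up_i$ and $\Down_i$.

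By~\eqref{eq:inv}, the set $S$ of Step~3 is the same for all components of a block. For fixed $S$, the key and the set $S'$ determine each other. Hence two components of a block have the same key exactly when they have the same $\Down_i$. In the same way, two elements of a block have the same key exactly when they have the same $\Up_i$. Step~4 therefore produces $\Rf(\Pi_i)$.
\end{proof}

To compare keys we use a standard fact, proven for completeness in Appendix~\ref{apx:group}.

\begin{lem}\label{lem:group}
Suppose a work array is available for a universe of size $O(n)$. Then $q$ subsets of the universe, given as lists of total length $t$, can be grouped into classes of equal sets in time $O(q+t)$.
\end{lem}

\begin{lem}\label{lem:round}
Let $a_i$ be $\deg(M_i)$ plus the sum of $\deg(C')$ over the components $C'$ created in round $i$, each taken at the time of its creation. Let $r_i$ be the number of renamings in Step~4. Apart from calls to the connectivity structure, round $i$ takes time $O(1+a_i+r_i)$.
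\end{lem}

\begin{proof}
In Step~1, inspecting the edges takes time $O(\deg(M_i))$. A search, with the moves that follow it, takes time $O(\deg(C'))$; the counters of $D(C')$ are located through a work array indexed by names. In Step~2, a counter for the current name $b$, if it exists, is the last one of its table. So this step takes time $O(a_i)$ too. In particular, only $O(a_i)$ counters are created or changed.

In Step~3, the key of an element can be read from the log of its table. For components there are two cases.

\smallskip\noindent\textbf{Case A:} \emph{the record existed at the start of the round.} At that time its table listed $S$. Let $c$ be the number of its logged counters. The set $S\sd S'$ is read from the log in time $O(c)$. If $2|S'|<|S|$, then $c\ge|S\setminus S'|>|S|/2$. The table then has at most $|S|+c<3c$ counters, so $S'$ too is found in time $O(c)$.

\smallskip\noindent\textbf{Case B:} \emph{the record is new.} Let $t$ be the length of its table, all of whose counters were created in this round. The set $S'$ is read in time $O(t)$. The set $S$ is listed by the old counters of the table of the origin. These still form an initial segment of that table, and their number is known. We need $S$ itself only if $|S|\le2|S'|\le2t$, and then $S\sd S'$ is found in time $O(t)$.

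\smallskip
Thus Step~3 takes time $O(a_i)$, which also bounds the number and the total length of the computed keys.

In each of the two splittings of Step~4, call a component or element \emph{marked} if its key is not the default one. We group the marked items by block and key, using Lemma~\ref{lem:group}; the block name and the tag $0$ or $1$ are treated as further members of the set. Only blocks with a marked item are visited. In such a block we know the number of elements in each marked group and, by subtraction, in the default group. If the default group is a largest one, we rename the marked groups. Otherwise the default group has to be renamed, and we find it by traversing the block's list of components or elements. Each item traversed is marked or contains an element that is renamed. So Step~4 takes time $O(a_i+r_i)$.
\end{proof}

We arrive at the main result.

\begin{thm}\label{thm:main}
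For every finite poset model $\calF$, the relation $\equiv_\gamma$ and the minimal poset model $\calF_{\min}$ can be computed in time $O(m\log n)+T(G^\partial)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:correct} and Theorem~\ref{thm:stable}, the procedure stops after at most $n$ rounds with the partition $W/{\equiv_\gamma}$. The order of $\calF_{\min}$ is then read from the tables $U(w)$, using one $w$ from each block.

Every element is renamed at most $\log n$ times. Hence $\sum_i r_i\le n\log n$ and $\sum_i\deg(M_i)\le2m\log n$. Whenever an element is moved to a new component, the value of $\deg$ on its component is at least halved, and this value never increases. So each element is moved at most $\log(2m)$ times, and the new components contribute at most $2m\log(2m)$ to $\sum_i a_i$. By Lemma~\ref{lem:round}, the rounds take time $O(m\log n)$ in total. The connectivity structure receives a single sequence of deletions from $G^\partial$, each followed by one query.
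\end{proof}

Together with Theorem~\ref{thm:dyn}, this gives bounds that hold without any assumption on the model.

\begin{cor}\label{cor:general}
Let $m^\partial\le m$ be the number of edges of $G^\partial$. The minimal model can be computed in expected time
\[
O\bigl(m\log n+m^\partial\log n\,(\log\log n)^2\bigr),
\]
with an output that is always correct, and deterministically in time
\[
O\bigl(m\log n+m^\partial\log^2 n/\log\log n\bigr).
\]
\end{cor}

\begin{rem}
For a polyhedral model $\calP$, Theorems~\ref{thm:transfer} and~\ref{thm:stable} show that the procedure computes simplicial bisimilarity, and that
\[
\calP,x\models\Phi\quad\text{if and only if}\quad \map(\calP)_{\min},[\map(x)]\models\Phi
\]
for every \slcsG{} formula $\Phi$. The reduced model is a poset model, so formulas are evaluated on it by the same semantics as on the cell poset.
\end{rem}

\section{Optimal Minimisation of Meshes}\label{sec:optimal}

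In this section we remove the extra factor of Corollary~\ref{cor:general} for the usual kinds of mesh, and we show that partition refinement cannot do better.

\subsection{Meshes with Small Separators}

\begin{defi}[Separable class]
A class of graphs is \emph{separable} if there are constants $c>0$ and $\alpha,\beta\in(0,1)$ and an algorithm with the following property. Given a subgraph with $N$ vertices of a graph in the class, it divides the vertices, in time linear in the size of the subgraph, into sets $A$, $Z$, $B$ such that $|A|,|B|\le\alpha N$, $|Z|\le cN^\beta$, and no edge joins $A$ to $B$.
\end{defi}

The following lemma, proven in Appendix~\ref{apx:sep}, uses the two-level scheme of~\cite{Fre87,LS15}.

\begin{lem}\label{lem:sep}
On a separable class, decremental connectivity for a graph with at most $n$ vertices and at most $m\ge n$ edges can be solved in total time $O(m\log n)$. If separators are found in expected linear time, the bound holds in expectation.
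\end{lem}

For $\theta>0$, a complex in $\mathbb{R}^d$ is \emph{$\theta$-well-shaped} if each maximal simplex is $d$-dimensional and contains a ball of radius $\theta$ times its diameter. The simplexes may differ arbitrarily in size. For such complexes we assume that coordinates are given and that arithmetic on them has unit cost.

\begin{thm}\label{thm:meshes}
Simplicial bisimilarity and the minimal model of a polyhedral model with $n$ cells can be computed
\begin{enumerate}
\item in time $O(n\log n)$ if the complex has dimension at most one;
\item in time $O(n\log n)$ if the polyhedron embeds in the plane or in the $2$-sphere;
\item in expected time $O(n\log n)$ if the complex is $\theta$-well-shaped in $\mathbb{R}^d$, for fixed $\theta$ and $d$.
\end{enumerate}
\end{thm}

\begin{proof}
In each case $m=O(n)$, and we apply Theorem~\ref{thm:main}. In case (1) every frontier cell is a vertex, so $G^\partial$ has no edges. In case (2) the graph $G$ is planar, being the $1$-skeleton of the barycentric subdivision. Planar graphs are separable with $\beta=1/2$ by~\cite{LT79}, and Lemma~\ref{lem:sep} applies.

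For (3), a family of objects in $\mathbb{R}^d$ is said to have \emph{density} at most $\rho$ if every set meets at most $\rho$ of the objects whose diameter is at least its own. We use the separator theorem of~\cite{HQ17}: for fixed $d$ and $\rho$, given $N$ such objects, one can find in expected time $O(N)$ a sphere that meets $O(N^{1-1/d})$ of them and has at most a constant fraction, less than one, on either side.

Assign to each cell a maximal simplex containing it. Comparable cells receive intersecting simplexes, and each simplex is used fewer than $2^{d+1}$ times. Suppose a set $X$ of diameter $r>0$ meets a maximal simplex of diameter at least $r$. Shrink the simplex, about a common point, to diameter $r$. This shows that it contains a ball of radius $\theta r$ within distance $2r$ of a fixed point of $X$. Balls in different simplexes have disjoint interiors, so there are at most $(2/\theta)^d$ such simplexes. The case $r=0$ follows by enlarging $X$ slightly. Hence the assigned family, and every subfamily, has density at most $2^{d+1}(2/\theta)^d$. The separator theorem and Lemma~\ref{lem:sep} now apply.
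\end{proof}

\subsection{A Lower Bound for Partition Refinement}

We measure partition refinement in the manner of~\cite{GMV23}. An algorithm may split blocks in any order, as long as each split is justified by the current partition. It pays for each element that changes its block name.

\begin{defi}[Refinement sequence]
A \emph{refinement sequence} for $\calF$ is a sequence of partitions $\Sigma_0=\Pi_\calV,\Sigma_1,\dots,\Sigma_t=W/{\equiv_\gamma}$ in which $\Sigma_{j+1}$ refines $\Sigma_j$ and is refined by $\Rf(\Sigma_j)$. Its \emph{cost} is
\[
\sum_{j<t}\ \sum_{B\in\Sigma_j}\Bigl(|B|-\max\{|B'| : B'\in\Sigma_{j+1},\ B'\subseteq B\}\Bigr).
\]
\end{defi}

The partitions $\Pi_\calV,\Pi_0,\Pi_1,\dots$ of Section~\ref{sec:building} form such a sequence. We need a classical property of Fibonacci numbers, proven in Appendix~\ref{apx:fib}.

\begin{lem}\label{lem:fib}
Let $s<N$ be consecutive Fibonacci numbers and let $0<q\le N/2$ be an integer. Then $qs$ is at distance at least $N/(6q)$ from every multiple of $N$.
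\end{lem}

\begin{thm}\label{thm:lower}
For infinitely many $n$ there is a polyhedral model with $n$ cells and five letters, whose polyhedron is a simple closed polygon in the plane, for which every refinement sequence has cost $\Omega(n\log n)$.
\end{thm}

\begin{proof}
Let $s<N$ be consecutive Fibonacci numbers, with $N\ge8$. The cells are the pairs $(x,e)$ with $x\in\mathbb{Z}_N$ and \emph{type} $e\in\{0,1,2,3\}$. Define
\[
\sigma(x,e)=(x,e+1)\quad(e<3),\qquad \sigma(x,3)=(x+s,0),\qquad \lambda(x,e)=(x-1,e).
\]
The permutations $\sigma$ and $\lambda$ commute. Since $s$ and $N$ are coprime, $\sigma$ is a single cycle of length $n=4N$. We place the cells around a polygon in this cyclic order, with the even types as vertices and the odd types as edges. Four letters record the types. The fifth holds at the cells $(x,0)$ with $0\le x<s$.

Let $\Sigma$ refine $\Pi_\calV$. Adjacent cells have different types, so all components of blocks are singletons. Moreover, $w$, $\sigma w$ and $\sigma^{-1}w$ have three different types. Hence $\Rf(\Sigma)$ keeps $w$ and $w'$ together exactly when $\Sigma$ keeps together $w,w'$, as well as $\sigma w,\sigma w'$ and $\sigma^{-1}w,\sigma^{-1}w'$.

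Fix a refinement sequence. Call $w$ a \emph{cut} of $\Sigma_j$ if $w$ and $\lambda w$ lie in different blocks of $\Sigma_j$. A cut remains a cut in all later partitions. The cuts of $\Sigma_0$ are $(0,0)$ and $(s,0)=\sigma^4(0,0)$. By the previous paragraph, if $w$ is a cut of $\Sigma_{j+1}$, then one of $w,\sigma w,\sigma^{-1}w$ is a cut of $\Sigma_j$. Thus the cuts, together with the three cells between the two initial ones, form an arc of the polygon, and in each step this arc grows by at most one cell at either end. In the stable partition $\Sigma_t$, the neighbours of a cell that is not a cut are not cuts either. So all cells are cuts of $\Sigma_t$.

Let $X_j=\{x : (x,0)\text{ is a cut of }\Sigma_j\}$ and $L_j=|X_j|$. We have shown that $X_j$ consists of $L_j$ consecutive multiples of $s$ modulo $N$, and that
\[
L_0=2,\qquad L_j\le L_{j+1}\le L_j+2,\qquad L_t=N.
\]
Suppose $L_j\le N/2$. By Lemma~\ref{lem:fib}, any two members of $X_j$ are at cyclic distance at least $N/(6L_j)$. Every block of type $0$ in $\Sigma_j$ is a union of intervals of $\mathbb{Z}_N$ delimited by members of $X_j$, so it has at least $N/(6L_j)$ elements. If also $L_j>L_{j-1}$, then a block of type $0$ was split in passing to $\Sigma_j$, at a cost of at least $N/(6L_j)$.

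For each integer $i$ with $2\le i\le N/4$, the sequence $(L_j)$ takes one of the values $2i-1$ and $2i$. The step in which it first does so costs at least $N/(12i)$, and these steps are distinct. The total cost is therefore at least $\sum_{2\le i\le N/4}N/(12i)=\Omega(n\log n)$.
\end{proof}

Theorem~\ref{thm:lower} concerns algorithms that follow a refinement sequence and store a block name with each cell. It is not a lower bound for arbitrary algorithms. Among the former, Theorem~\ref{thm:meshes} is optimal for one-dimensional and for planar meshes.

\section{Conclusions}\label{sec:conclusions}

We have extended the minimisation result of~\cite{Be+26} from \slcsE{} to the whole of \slcsG. Simplicial bisimilarity is computed in near-linear time for every polyhedral model (Corollary~\ref{cor:general}), and in time $O(n\log n)$ for planar meshes and, in expectation, for well-shaped ones (Theorem~\ref{thm:meshes}). The result is a poset model that preserves both reachability and closure. We have also seen that the two logics are separated by an infinite hierarchy as soon as the dimension is two.

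The main question that remains is whether $O(m\log n)$ can be attained for all finite poset models. By Theorem~\ref{thm:main}, it would suffice to solve decremental connectivity within that bound. This is open for sparse graphs, although an even better bound is conjectured in~\cite{LS15}. Finally, the procedure has not been implemented, and it would be useful to compare it with the toolchain of~\cite{Be+26} on large meshes.

\appendix

\section{Detailed Proofs}\label{apx}

\subsection{Proof of Corollary~\ref{cor:dim}}\label{apx:dim}

Let $A_0\prec\dots\prec A_h$ be a longest chain in $\calF_{\min}$, and let $\calF'$ be the cell poset model of a polyhedral model equivalent to $\calF$. Forming the disjoint union of $\calF_{\min}$ and $\calF'$ does not change the truth of any formula. In the union, the $A_j$ lie in distinct classes of $\equiv_\gamma$, and the class of $A_0$ contains a cell $w_0$ of $\calF'$. These classes form a stable partition, so property (U) in the proof of Lemma~\ref{lem:quotient} gives a chain $w_0\prec\dots\prec w_h$ with $w_j\equiv_\gamma A_j$. The chain lies in $\calF'$, so the dimension is at least $h$.

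For the converse we use the nerve construction of~\cite[Section~4]{Be+24}. For every finite poset model there is a polyhedral model whose cells correspond to the non-empty chains of the poset, ordered by inclusion, and in which each cell satisfies the same \slcsG{} formulas as the maximum of its chain. Applied to $\calF_{\min}$, this gives an equivalent polyhedral model of dimension $h$. \qed

\subsection{Proof of Proposition~\ref{prop:dimone}}\label{apx:dimone}

Let $\Pi=W/{\equiv_1}$. It refines $\Pi_\calV$, and since $W$ is finite, each block $A$ is defined by a formula $\chi_A$ of $\Diamond$-depth at most one. By Theorem~\ref{thm:stable} it suffices to show that $\Pi$ is stable. The formulas $\eta(\chi_A,\chi_B)$ have $\Diamond$-depth at most one, so $\Down_\Pi$ is constant on blocks.

For $\Up_\Pi$, let $w,w'\in A$ and $w\prec u\in B$. We must find $u'\in B$ with $w'\peq u'$. If $w$ is interior, then $B=A$ by Lemma~\ref{lem:interior}, and $u'=w'$ will do.

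Otherwise $A$ consists of frontier elements, because the interior is defined by a formula of $\Diamond$-depth one. The element $u$ is maximal, hence interior, so $B\neq A$. Now $w$ satisfies $\eta(\chi_A\lor\chi_B,\chi_B)$, and therefore so does $w'$. A witnessing path from $w'$ stays in $A\cup B$ and ends in $B$. Let $u'$ be its first element different from $w'$. The frontier element $w'$ is not maximal, and the height is at most one, so $w'$ is minimal. Hence $w'\prec u'$, and $u'$ is maximal. Being interior, $u'$ is not in $A$, so it is in $B$. \qed

\subsection{Proof of Lemma~\ref{lem:group}}\label{apx:group}

Using the work array, list for each member $b$ of the universe that occurs the sets containing $b$. Start with all $q$ sets in one group. For each such $b$ in turn, move the sets containing $b$ out of their groups, sending those that come from the same group to the same new group. Each move takes constant time. At the end, two sets share a group exactly when they have the same members. Finally, clear the entries of the work array that were used. \qed

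\subsection{Proof of Lemma~\ref{lem:sep}}\label{apx:sep}

We may assume that $n$ is large. Put $k=\lceil(\log n)^{3/(1-\beta)}\rceil$. Recursively replace each subgraph with $N>k$ vertices by two subgraphs on $A\cup Z$ and $B\cup Z$, giving each edge to exactly one of them. Both have at most $(1+\alpha)N/2$ vertices, so the recursion has depth $O(\log n)$. We call the final subgraphs \emph{pieces}.

Splitting a subgraph with $N$ vertices multiplies its vertex count by at most $1+cN^{\beta-1}$. By induction from the pieces upwards, the total number of vertices of the pieces exceeds that of the graph by a factor that is at most the largest product of these numbers along a branch. On a branch the values of $N$ decrease geometrically and exceed $k$. So the product is
\[
\exp\bigl(O(k^{\beta-1})\bigr)=1+O(1/\log^3 n).
\]
In particular, each level of the recursion takes time $O(m)$, and the pieces are found in time $O(m\log n)$. Call a vertex \emph{shared} if it lies in more than one piece. A vertex in $t\ge2$ pieces adds $t-1\ge t/2$ to the excess. Hence there are only $z=O(n/\log^3 n)$ pairs consisting of a piece and a shared vertex in it.

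Maintain each piece by the structure of Theorem~\ref{thm:dyn}(1), at a cost of $O(\log^2k)=O(\log n)$ per operation. Label the vertices of each piece with their components in that piece. When such a component falls apart, relabel one side, found by alternating searches as in Step~1. As in the proof of Theorem~\ref{thm:main}, each vertex of a piece is relabelled $O(\log n)$ times, and the total time is $O(m\log n)$.

Let $\Gamma$ be the graph that has a node for each shared vertex and a node for each component of each piece, and in which a component is joined to the shared vertices that it contains. Nodes for future components are allocated in advance as isolated nodes; $O(n)$ suffice. Two vertices are connected in the whole graph if and only if the nodes of their components are connected in $\Gamma$. We maintain $\Gamma$ by Theorem~\ref{thm:dyn}(1) as well. It changes only when a shared vertex is relabelled, and then by one deletion and one insertion. Its $O(z\log n)$ updates take time $O(z\log^3 n)=O(n)$. Each of the at most $m$ queries is answered in $\Gamma$ in time $O(\log n)$. \qed

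\subsection{Proof of Lemma~\ref{lem:fib}}\label{apx:fib}

Write $qs=pN+r$ with integers $p,r$ and $|r|\le N/2$. By Cassini's identity, $|s^2+sN-N^2|=1$. The integer $p^2+pq-q^2$ is not zero, because $q\neq0$ and $\sqrt5$ is irrational. Substituting $pN=qs-r$ gives
\[
N^2(p^2+pq-q^2)=q^2(s^2+sN-N^2)-rq(2s+N)+r^2 .
\]
Hence $N^2\le q^2+3|r|qN+r^2\le N^2/2+3|r|qN$, and so $|r|\ge N/(6q)$. \qed

\end{document}
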